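\documentclass[11pt, reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, enumitem}
\usepackage[hmarginratio=1:1]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cM}{\mathcal{M}}
\let\eps\varepsilon
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Slowly decaying pseudo-random potentials]{On the spectrum of discrete Schr\"odinger operators\\ with slowly decaying pseudo-random potentials}
\author{Claude}
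\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the spectral type of the discrete half-line Schr\"odinger operator with potential
\[
  \lambda n^{-\alpha}\cos(\pi\omega n^\beta)\,,\qquad 0<\alpha\leq 1/2\,,\quad \lambda\neq0\,,
\]
for every $\beta>1$ and almost every $\omega$, and for every $\omega>0$ and almost every $\beta>1$. The absolutely continuous spectrum is empty. For almost every boundary condition the essential spectrum is dense pure point if $\alpha<1/2$, as conjectured by Frank and Larson. If $\alpha=1/2$, it is pure point where $4-E^2<\lambda^2/2$ and purely singular continuous where $4-E^2>\lambda^2/2$. The same holds for $\beta=2$ and every badly approximable $\omega$.
\end{abstract}

\maketitle

\section{Introduction and main results}

This paper concerns the operators in $\ell^2(\N)$, $\N=\{1,2,\ldots\}$, given by
\begin{equation*}
  (L^\mu\psi)(n)=\psi(n+1)+\psi(n-1)+V(n)\psi(n)\,,\qquad \psi(0)=\mu\psi(1)\,,
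\end{equation*}
where $\mu\in\R$ labels the boundary condition and
\begin{equation}\label{eq: V}
  V(n)=\lambda n^{-\alpha}\cos(\pi\omega n^\beta)
\end{equation}
with $\lambda\neq0$ and $\alpha,\beta,\omega>0$. The essential spectrum is $[-2,2]$, and the problem is to find its type.

If the cosine is replaced by independent random variables of mean zero, the answer is classical~\cite{Si82,DSS,KLS}. The essential spectrum is absolutely continuous for $\alpha>1/2$ and pure point for $\alpha<1/2$, while for $\alpha=1/2$ it changes from singular continuous to pure point at an explicit energy. For $\beta\leq1$ the potential~\eqref{eq: V} does not imitate this, since absolutely continuous spectrum persists for all $\alpha>0$~\cite{St,Lu}. Frank and Larson~\cite[Section~1]{FL2} conjectured that, for the faster oscillations $\beta>1$, the random picture is correct for most $\omega$ and $\beta$, at least if $\alpha\neq1/2$. For $\alpha\leq1/2$ the only result we know of is that of Kr\"uger~\cite{Kr}, who proved localization in the triangle $1<\beta<2-2\alpha$. Outside this triangle even the absence of absolutely continuous spectrum appears to have been open.

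We prove the conjectured localization for all $\alpha<1/2$ and all $\beta>1$, and we show that the random picture is correct at the critical exponent as well.

\begin{theorem}\label{thm: main}
Fix $\lambda\neq0$ and $0<\alpha\leq1/2$, and let $V$ be given by~\eqref{eq: V}. The conclusions below hold
\begin{enumerate}[label=\textup{(\alph*)}]
  \item for every $\beta>1$ and almost every $\omega>0$,
  \item for every $\omega>0$ and almost every $\beta>1$,
  \item for $\beta=2$ and every badly approximable $\omega$.
\end{enumerate}
For every $\mu$ one has $\sigma_{ac}(L^\mu)=\emptyset$. For almost every $\mu$ the spectrum in $[-2,2]$ is
\begin{itemize}
  \item dense pure point, if $\alpha<1/2$;
  \item dense pure point in $\{4-E^2<\lambda^2/2\}$ and purely singular continuous in $\{4-E^2>\lambda^2/2\}$, if $\alpha=1/2$.
\end{itemize}
\end{theorem}

\begin{remark}
We add some comments on the statement.
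\begin{enumerate}
  \item Case (c) gives explicit examples. For $V(n)=2n^{-1/2}\cos(\pi\sqrt2\,n^2)$ the transition occurs at $E=\pm\sqrt2$.
  \item Some $\omega$ have to be excluded. If $\beta\in\N$ and $\omega$ is rational, then the cosine is periodic and $\sigma_{ac}(L^\mu)=[-2,2]$ by~\cite{Lu}. Some $\mu$ have to be excluded too, since for a dense $G_\delta$ set of $\mu$ there are no eigenvalues in $(-2,2)$~\cite{DMS,Go}.
  \item For $\alpha>1/2$ the spectral density is positive almost everywhere in $[-2,2]$~\cite{DK,KS}, so by spectral averaging the spectrum there is purely absolutely continuous for almost every $\mu$. Thus the phase diagram is now complete for typical $\omega$ and $\mu$. We do not address whether, for $\alpha>1/2$, the exceptional set of $\mu$ is empty. This is known if $1<\beta<2\alpha$~\cite{FL2}.
\end{enumerate}
\end{remark}

\subsection{A general criterion}
Most of Theorem~\ref{thm: main} follows from a result in which independence is replaced by two mean square bounds. Let $V$ be a real random sequence on a probability space $\X$, which may consist of a single point. Throughout the paper we write
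\[
  N=2^j\,,\qquad \Lambda_j=[N,2N)\cap\N\,,\qquad \Sigma_j=\sum_{n\in\Lambda_j}V(n)^2\,,
\]
and for an interval $I\subseteq\Lambda_j$ with $|I|$ elements we set
\[
  m_I=|I|N^{-2\alpha}\,,\qquad \Gamma_I(h)=\sum_{n:\ n,\,n+h\in I}V(n)V(n+h)\,.
\]
We assume that there are constants $C,\sigma>0$ and $0<\delta\leq1/2$ such that, for all $j$ and all intervals $I\subseteq\Lambda_j$ with $m_I\leq1$,
\begin{enumerate}[label=(\roman*)]
  \item\label{a1} $|V(n)|\leq Cn^{-\alpha}$ for all $n$,
  \item\label{a2} $\E\bigl|\sum_{n\in I}V(n)\bigr|^2\leq Cm_I$,
  \item\label{a3} $\E\sum_{h=1}^H\Gamma_I(h)^2\leq Cm_I(HN^{-2\alpha})^\delta$ for $1\leq H\leq|I|$, and
  \item\label{a4} almost surely $\Sigma_j=(\sigma^2+o(1))\sum_{n\in\Lambda_j}n^{-2\alpha}$ as $j\to\infty$.
\end{enumerate}
For instance, these assumptions hold if the variables $n^\alpha V(n)$ are uniformly bounded and four-wise independent, with mean zero and variance $\sigma^2$.

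\begin{theorem}\label{thm: criterion}
Let $0<\alpha\leq1/2$ and assume \ref{a1}--\ref{a4}. Then almost surely the conclusions of Theorem~\ref{thm: main} hold with $\sigma^2$ in place of $\lambda^2/2$. Moreover, almost surely, for almost every $E\in(-2,2)$ the eigenvalue equation has a solution $u$ with
\begin{equation}\label{eq: decay}
  |u(n)|+|u(n-1)|=
  \begin{cases}
    \exp(-n^{1-2\alpha+o(1)}) & \text{if }\alpha<1/2\,,\\
    n^{-\gamma+o(1)}\,,\quad \gamma=\dfrac{\sigma^2}{2(4-E^2)}\,, & \text{if }\alpha=1/2\,.
  \end{cases}
\end{equation}
\end{theorem}

\subsection{Strategy of proof}
We start from the idea behind Frank and Larson's analysis of the Kronig--Penney model in an electric field~\cite[Section~6]{FL1}. One writes the eigenvalue equation in relative Pr\"ufer variables and coarse-grains it. To second order, the change of the Pr\"ufer radius across a block is expressed through explicit exponential sums and the Pr\"ufer phase at the left endpoint. The result is a positive drift $\frac12|S|^2$, where $S$ is the exponential sum over the block, plus terms that contain the unknown phase. Our version of this formula is Theorem~\ref{thm: coarse}.

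In~\cite{FL1} the terms containing the phase are summed at a fixed energy under a rationality assumption, and they cancel the drift. We show that under \ref{a1}--\ref{a3} they average out for almost every energy. To do so we regard them as functions of $k$, where $E=2\cos k$. The phase factor extends analytically to $\Im k>0$, so it has essentially no negative frequencies and cannot undo the oscillation of $S$. It follows that the fluctuation of the growth across $\Lambda_j$ lives at frequencies of order $N^{2\alpha}$, up to powers of $\log N$. Different scales are therefore almost orthogonal, and this takes the place of independence.

\subsection{Reduction to a law of large numbers}
Let $\psi$ be the solution of
\begin{equation}\label{eq: eigen}
  \psi(n+1)+\psi(n-1)+V(n)\psi(n)=2\cos(k)\psi(n)\,,\qquad n\geq1\,,
\end{equation}
with $\psi(0)=0$ and $\psi(1)=1$. For $0<k<\pi$ let $R(n)=|e^{-ik}\psi(n)-\psi(n-1)|$ be its Pr\"ufer radius. The argument just described gives the following statement.

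\begin{theorem}\label{thm: LLN}
Let $0<\alpha\leq 1/2$ and assume \ref{a1}--\ref{a3}. Then almost surely, for almost every $k\in(0,\pi)$,
\[
  \lim_{J\to\infty}\frac1J\sum_{j=1}^J2^{-(1-2\alpha)j}\Bigl(\log\frac{R(2^{j+1})}{R(2^j)}-\frac{\Sigma_j}{8\sin^2k}\Bigr)=0\,.
\]
\end{theorem}

For $\alpha=1/2$ the sum telescopes and we recover the growth rate of the random model. For $\alpha<1/2$ we obtain stretched exponential growth across sufficiently many of the intervals $\Lambda_j$, and an a priori bound shows that this growth is not lost afterwards.

\subsection{Historical remarks \& related work}
Theorem~\ref{thm: criterion} is modelled on the results of Kiselev, Last, and Simon for independent variables~\cite[Section~8]{KLS}, whose proofs use martingales. Remling~\cite{Re} constructed non-random power-decaying potentials in the continuum that are designed to have pure point spectrum. Kr\"uger's proof~\cite{Kr} approximates~\eqref{eq: V} locally by almost Mathieu potentials and uses their gaps as barriers. A single such barrier contributes about $n^{2-\beta-2\alpha}$ to $\log R$, which explains why that method ends at $\beta=2-2\alpha$.

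Several of our tools have a history of their own. Treating the energy as a random variable is familiar from sparse potentials~\cite{Pe,KLS}, and analyticity in $k$ underlies the trace formulae of~\cite{DK}. Our bound on the coarse-graining error is a discrete form of the sewing argument from the theory of rough paths~\cite{Ly,Gu}, with dyadic sums in the manner of Christ and Kiselev~\cite{CK}. For related estimates on products in $\mathrm{SU}(1,1)$ see~\cite{OS}. The second-order expansion in Section~\ref{sec: border} is that of Pastur and Figotin~\cite{PF}, carried out at complex energy.

\section{Preliminaries \& Notation}

We fix a compact interval $K\subset(0,\pi)$ and a real function $\chi\in C_0^\infty$ supported in its interior. We write $f\lesssim g$ for $f=O(g)$, and $f\sim g$ if also $g\lesssim f$. Implicit constants may depend on $K$, $\chi$ and the parameters of the problem. In statements made for almost every $k$ they may also depend on $k$ and on the point of $\X$. An interval of integers is \emph{dyadic} if it has the form $[r2^l,(r+1)2^l)$.

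Let $\T=\R/2\pi\Z$. We write $\|\cdot\|_r$ for the norm in $L^r(\X\times K)$, or in $L^r(\X\times\T)$ for functions defined on the whole circle, and $\|\cdot\|$ for the operator norm of a matrix. Fix a real, even Schwartz function $\Phi$ whose Fourier transform equals $1$ on $[-1,1]$ and vanishes outside $(-2,2)$. For functions on $\T$ set
\[
  \Pi_af(k)=\int_\R\Phi(s)f(k-s/a)\,ds\,.
\]
These operators are uniformly bounded on every $L^r$. They preserve the Fourier modes $e^{itk}$ with $|t|\leq a$ and annihilate those with $|t|\geq2a$.

A non-trivial solution $u$ of~\eqref{eq: eigen} is \emph{subordinate} if $\sum_{n\leq x}|u(n)|^2=o(\sum_{n\leq x}|v(n)|^2)$ for every linearly independent solution $v$. We pass from solutions to spectra by the following standard argument.

\begin{lemma}\label{lem: spectral}
Let $V(n)\to0$ and assume that a subordinate solution $u_E$ exists for almost every $E\in(-2,2)$. Then $\sigma_{ac}(L^\mu)=\emptyset$ for all $\mu$. If $\mathcal B\subseteq[-2,2]$ is a Borel set and $u_E\in\ell^2$ (respectively $u_E\notin\ell^2$) for almost every $E\in\mathcal B$, then for almost every $\mu$ the spectrum in $\mathcal B$ is pure point (respectively purely singular continuous).
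\end{lemma}

\begin{proof}
Let $\nu_\mu$ be the spectral measure of the cyclic vector $\delta_1$. By subordinacy theory~\cite{GP,KP}, its absolutely continuous part is carried by the energies without a subordinate solution. Its singular part is carried by the energies at which a subordinate solution satisfies the boundary condition. This gives the first claim. Since $\int\nu_\mu\,d\mu$ is Lebesgue measure~\cite[Theorem~11.8]{SiTI}, any given null set has $\nu_\mu$-measure zero for almost every $\mu$. For such $\mu$, in the first case $\nu_\mu$-almost every $E\in\mathcal B$ is an eigenvalue, and in the second case $\nu_\mu$-almost no $E\in\mathcal B$ is.
\end{proof}

We use the bounds of Kuzmin--Landau and van der Corput~\cite[Theorems~2.1 and~2.2]{GK}. For a smooth real function $f$ on an interval $I$,
\begin{align}
  \Bigl|\sum_{n\in I}e^{if(n)}\Bigr|&\lesssim\kappa^{-1} &&\text{if $f'$ is monotone and }\dist(f',2\pi\Z)\geq\kappa\,,\label{eq: KL}\\
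  \Bigl|\sum_{n\in I}e^{if(n)}\Bigr|&\lesssim|I|\kappa^{1/2}+\kappa^{-1/2} &&\text{if }|f''|\sim\kappa\,.\label{eq: vdC}
\end{align}
By summation by parts, a positive monotone weight can be inserted into such sums at the cost of its maximum. We do this without comment.

Finally, let $f$ be analytic near the rectangle $K+i[0,y]$, where $0<y\leq1$. Then, for every $p\in\N$ and $t\in\R$,
\begin{equation}\label{eq: Stokes}
  \Bigl|\int\chi(k)f(k)e^{itk}\,dk\Bigr|\lesssim_p e^{-ty}\sup_{K+iy}|f|+\sup_{K+i[0,y]}|f|\int_0^ys^pe^{-ts}\,ds\,.
\end{equation}
This is Stokes' theorem applied with the extension $\tilde\chi(x+is)=\sum_{r\leq p}\chi^{(r)}(x)(is)^r/r!$, for which $|\bar\partial\tilde\chi|\lesssim s^p$.

\section{Relative Pr\"ufer variables}

In this section $V$ is any bounded real sequence.

\subsection{The Pr\"ufer equations}
As in~\cite{KRS,FL1} we compare $\psi$ with a solution of the unperturbed equation, here $e^{ikn}$. Let
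\[
  \rho(n)=e^{ikn}\bigl(e^{-ik}\psi(n)-\psi(n-1)\bigr)\,,\qquad \tau_n=\frac{iV(n)}{2\sin k}\,,\qquad \xi_n=\tau_ne^{2ikn}\,.
\]
Then $R(n)=|\rho(n)|\sim|\psi(n)|+|\psi(n-1)|$ and $R(1)=1$. From~\eqref{eq: eigen} we get $\rho(n+1)=\rho(n)-V(n)e^{ikn}\psi(n)$, and by definition $2i\sin(k)\psi(n)=e^{ikn}\bar\rho(n)-e^{-ikn}\rho(n)$. Hence the vector $(\bar\rho(n),\rho(n))^T$ is mapped to $(\bar\rho(n+1),\rho(n+1))^T$ by
\[
  A_n=1+D_n+B_n\,,\qquad D_n=\begin{pmatrix}\tau_n&0\\0&-\tau_n\end{pmatrix},\qquad B_n=\begin{pmatrix}0&\bar\xi_n\\ \xi_n&0\end{pmatrix}.
\]
The same applies to every real solution of~\eqref{eq: eigen}. Note that $D_n$ is anti-Hermitian, $B_n$ is Hermitian, and $D_n^2=-B_n^2$. For $I=[n_0,n_1)$ we have
\[
  T_I=A_{n_1-1}\cdots A_{n_0}=\begin{pmatrix}\bar a&\bar b\\ b&a\end{pmatrix},\qquad |a|^2-|b|^2=1\,.
\]
With the phase factor $\zeta_n=e^{2ikn}\bar\rho(n)/\rho(n)$ this gives
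\begin{equation}\label{eq: XI}
  X_I:=\log\frac{R(n_1)}{R(n_0)}=\log|a+bw|\,,\qquad w=e^{-2ikn_0}\zeta_{n_0}\,,
\end{equation}
and $|X_I|\leq\log\|T_I\|$. For a single step,
\begin{equation}\label{eq: one step}
  \frac{\rho(n+1)}{\rho(n)}=1+\tau_n(\zeta_n-1)\,,\qquad \zeta_{n+1}=e^{2ik}\Bigl(\zeta_n-\frac{\tau_n(\zeta_n-1)^2}{1+\tau_n(\zeta_n-1)}\Bigr)\,.
\end{equation}
We abbreviate $X_j=X_{\Lambda_j}$ and $\cM_j=\max_{N\leq n\leq2N}\log\|T_{[N,n)}\|$.

\subsection{Dependence on the energy}

\begin{lemma}\label{lem: analytic}
The functions $\zeta_n$ are analytic near $K+i[0,1]$ and bounded on this rectangle, uniformly in $n$ and $V$. For $l,l'\in\{0,1,2\}$, $t\geq1$ and every $p$,
\begin{equation}\label{eq: no negative}
  \Bigl|\int\chi(k)(\sin k)^{-l}\zeta_n(k)^{l'}e^{itk}\,dk\Bigr|\lesssim_p t^{-p}\,.
\end{equation}
\end{lemma}

\begin{proof}
The function $\zeta_n=(e^{ik}\psi(n)-\psi(n-1))/(e^{-ik}\psi(n)-\psi(n-1))$ is meromorphic, with no poles on $(0,\pi)$. Let $k=x+iy$ with $x\in K$ and $0<y\leq1$, so that $\Im\cos k<0$. The ratios $r_n=\psi(n-1)/\psi(n)$ satisfy $r_1=0$ and $r_{n+1}=(2\cos k-V(n)-r_n)^{-1}$. By induction $\Im r_n\geq0$, and hence $|e^{-ik}-r_n|\geq\sin x$. Thus $\zeta_n=1+2i\sin(k)/(e^{-ik}-r_n)$ is bounded. Now~\eqref{eq: no negative} follows from~\eqref{eq: Stokes} with $y=1$.
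\end{proof}

The next lemma says that $R$ cannot drop by more than a power. It rests on Carmona's formula~\cite{Ca}.

\begin{lemma}\label{lem: no drop}
For almost every $k\in(0,\pi)$,
\begin{equation}\label{eq: no drop}
  R(n')\lesssim n^2R(n)\qquad\text{for all }1\leq n'\leq n\,.
\end{equation}
\end{lemma}

\begin{proof}
Set $V$ equal to zero on $[n,\infty)$, and let $\varphi$ be the solution of the modified equation with $\varphi(l)=e^{ikl}$ for $l\geq n-1$. Constancy of Wronskians gives $\varphi(0)=\rho(n)$ and $|\Im(\varphi(1)/\varphi(0))|=\sin(k)/R(n)^2$. Up to conjugation, $-\varphi(1)/\varphi(0)$ is the boundary value of the Weyl function of the modified operator with $\mu=0$. Its spectral measure therefore has density $\sin(k)/(\pi R(n)^2)$ on $(-2,2)$. The polynomials $\psi(1),\ldots,\psi(n)$ are orthonormal for this measure, so $\int_KR(n')^2R(n)^{-2}\,dk\lesssim1$ for $n'\leq n$. Hence $\sum_n n^{-4}\sum_{n'\leq n}R(n')^2R(n)^{-2}$ is finite almost everywhere.
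\end{proof}

\subsection{Existence of subordinate solutions}
Growth of $R$ produces a decaying solution by variation of constants; compare~\cite[Section~8]{LS}.

\begin{lemma}\label{lem: subordinate}
Fix $k\in(0,\pi)$. In each of the following cases there is a real subordinate solution $u$, with Pr\"ufer radius $R_u$ as stated.
\begin{enumerate}[label=\textup{(\alph*)}]
  \item If $R(n)=n^{\gamma+o(1)}$ with $\gamma>0$ and $\cM_j=o(j)$, then $R_u(n)=n^{-\gamma+o(1)}$.
  \item If $\log R(n)/\log n\to\infty$ and~\eqref{eq: no drop} holds, then $R^{-1}\lesssim R_u\lesssim R^{-1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tilde\rho$ belong to the solution with $\tilde\psi(0)=1$, $\tilde\psi(1)=0$, and put $f_n=\tilde\rho(n)/\rho(n)$. Since $\det A_n=1$, we have $\Im(\tilde\rho(n)\bar\rho(n))=-\sin k$ for all $n$. With $b$ the lower left entry of $T_{[n,n')}$, it follows that
\[
  \Im f_n=-\frac{\sin k}{R(n)^2}\,,\qquad |f_{n'}-f_n|=\frac{2|b|\sin k}{R(n)R(n')}\leq\frac{2\|T_{[n,n')}\|}{R(n)R(n')}\,.
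\]
In case (a) we move from $n$ to the next power of two and then along the powers of two. This shows that $f_n$ has a limit $f$ and that $|f_n-f|\leq n^{-2\gamma+o(1)}$. In case (b) we take unit steps and use~\eqref{eq: no drop} to find a limit with
\[
  |f_n-f|\lesssim\sum_{l\geq n}R(l)^{-2}\lesssim R(n)^{-3/2}\sum_{l\geq n}l^3R(l)^{-1/2}\lesssim R(n)^{-3/2}\,.
\]
In both cases $f$ is real, and $u=\tilde\psi-f\psi$ has radius $R_u(n)=R(n)|f_n-f|\geq\sin(k)/R(n)$. It is subordinate because $R_u\to0$ and $R\to\infty$.
\end{proof}

\section{Coarse-graining the Pr\"ufer equations}

We now assume \ref{a1}--\ref{a3}. For $I=[n_0,n_1)$ define
\[
  \tau_I=\sum_{n\in I}\tau_n\,,\qquad S_I=\sum_{n\in I}\xi_n\,,\qquad M_I=\sum_{n\in I}\xi_n\bigl(\tau_n+2\tau_{[n_0,n)}\bigr)\,.
\]
None of these sums involves the solution $\psi$. The aim of this section is the following block equation.

\begin{theorem}\label{thm: coarse}
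There is a $q>1$ with the following property. For every dyadic interval $I=[n_0,n_1)\subseteq\Lambda_j$ with $m_I\leq1$ there is a function $\Omega_I\geq0$ on $\X\times K$ with $\|\Omega_I\|_q\lesssim m_I^{1+\delta/4}$ such that, with $w=e^{-2ikn_0}\zeta_{n_0}$,
\begin{equation}\label{eq: coarse}
  X_I=\tfrac12|S_I|^2+\Re\bigl[(S_I+M_I)w-\tfrac12S_I^2w^2\bigr]+O(\Omega_I)\,.
\end{equation}
Moreover,
\begin{equation}\label{eq: Lq}
  \|\cM_j\|_q\lesssim N^{1-2\alpha}\,.
\end{equation}
\end{theorem}

We approximate $T_I$ by its expansion to second order, except that we keep the diagonal part exactly. This is needed because~\ref{a2} controls only two moments of $\tau_I$. Let $D_I=\sum_{n\in I}D_n$, $B_I=\sum_{n\in I}B_n$ and
\[
  P_I=e^{D_I}+B_I+Z_I\,,\qquad Z_I=\sum_{\substack{n,n'\in I\\ n'<n}}(B_nD_{n'}+D_nB_{n'}+B_nB_{n'})+\frac12\sum_{n\in I}B_n^2\,.
\]
The second row of $Z_I$ is $(M_I-\tau_IS_I,\ Q_I)$, where
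\begin{equation}\label{eq: Q}
  Q_I=\frac1{4\sin^2k}\Bigl(\frac12\Gamma_I(0)+\sum_{h\geq1}\Gamma_I(h)e^{2ikh}\Bigr)\,,\qquad \Re Q_I=\frac12|S_I|^2\,.
\end{equation}
The first row consists of the conjugates of these entries in reverse order.

For a dyadic interval $I$, let $d$, $s$ and $z$ be the maxima of $|\tau_{I'}|$, $|S_{I'}|$ and $\|Z_{I'}\|$, where $I'$ runs over $I$ and its left and right halves $I_-$ and $I_+$. With $\theta=2^{\delta/8}$ define recursively
\[
  e_I=s^3+z^{3/2}+\min\{d,1\}(s^2+z)+d^{3/2}s\,,\qquad \Omega_I=e_I+\theta(\Omega_{I_-}+\Omega_{I_+})\,.
\]
If $|I|=1$, the halves are omitted from these definitions. Theorem~\ref{thm: coarse} follows from a pointwise estimate and a moment estimate.

\begin{lemma}\label{lem: sewing}
Choose $\Omega_*>0$ with $1+2\Omega_*^{1/3}+4\Omega_*\leq\theta$. If $\Omega_I\leq\Omega_*$, then $\|T_I-P_I\|\leq4\Omega_I$.
\end{lemma}

\begin{proof}
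If $I=\{n\}$, then $P_I-A_n=e^{D_n}-1-D_n-D_n^2/2$ has norm at most $s^3/6$. For $|I|>1$ we argue by induction, and we use the indices $\pm$ for $I_\pm$. Since $Z_I=Z_-+Z_++B_+D_-+D_+B_-+B_+B_-$, we have
\begin{align*}
  P_+P_--P_I&=(e^{D_+}-1-D_+)B_-+B_+(e^{D_-}-1-D_-)\\
  &\quad+(e^{D_+}-1)Z_-+Z_+(e^{D_-}-1)+B_+Z_-+Z_+B_-+Z_+Z_-\,.
\end{align*}
For real $x$,
\begin{equation}\label{eq: exp}
  |e^{ix}-1|\leq2\min\{|x|,1\}\,,\qquad |e^{ix}-1-ix|\leq\min\{x^2/2,2|x|\}\leq|x|^{3/2}\,.
\end{equation}
As $z\leq1$, Young's inequality gives
\[
  \|P_+P_--P_I\|\leq2d^{3/2}s+4\min\{d,1\}z+2sz+z^2\leq4e_I\,.
\]
The matrices $e^{D_\pm}$ are unitary and $\Omega_\pm\leq\Omega_*$. Hence $\|P_-\|$ and, by the induction hypothesis, $\|T_+\|$ are at most $1+s+z+4\Omega_*\leq\theta$. From
\[
  T_I-P_I=T_+(T_--P_-)+(T_+-P_+)P_-+(P_+P_--P_I)
\]
we obtain $\|T_I-P_I\|\leq4\theta(\Omega_-+\Omega_+)+4e_I=4\Omega_I$.
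\end{proof}

\begin{lemma}\label{lem: moments}
There is a $q>1$ such that $\|\Omega_I\|_q\lesssim m_I^{1+\delta/4}$ for all dyadic $I\subseteq\Lambda_j$ with $m_I\leq1$.
\end{lemma}

\begin{proof}
Write $m=m_I$ and $\hat V(k)=\sum_{n\in I}V(n)e^{2ikn}$. By Parseval's identity, \ref{a1} and \ref{a3} with $H=|I|$,
\[
  \int_\T|\hat V|^2\,dk\lesssim m\quad\text{on all of }\X\,,\qquad \|\hat V\|_4^4\lesssim m^{1+\delta}\,.
\]
Thus $\|\hat V\|_3^3\leq\|\hat V\|_2\|\hat V\|_4^2\lesssim m^{1+\delta/2}$. The bracket in~\eqref{eq: Q} is an analytic polynomial with real constant term and real part $|\hat V|^2/2$. By M.~Riesz's theorem on conjugate functions, $\|Q_I\|_r\lesssim\|\hat V\|_{2r}^2$ for $r=3/2$ and $r=2$. Parseval's identity in $k$, followed by \ref{a1} and \ref{a2}, gives $\|M_I\|_2+\|\tau_IS_I\|_2\lesssim m$. The same bounds hold for the halves of $I$, and so
\[
  \|s\|_3^3+\|z\|_{3/2}^{3/2}\lesssim m^{1+\delta/2}\,,\qquad \|s\|_4+\|z\|_2\lesssim1\,.
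\]
By~\ref{a2}, $d$ is bounded by a random variable $d_*$ that does not depend on $k$ and satisfies $\E d_*^2\lesssim m$. Therefore
\[
  \|\min\{d,1\}\|_3\lesssim m^{1/3}\,,\qquad \|d^{3/2}s\|_{4/3}^{4/3}\leq\E\Bigl[d_*^2\int_Ks^{4/3}\,dk\Bigr]\lesssim m^{5/3}\,.
\]
H\"older's inequality now yields $\|e_I\|_1\lesssim m^{1+\delta/3}$ and $\|e_I\|_{4/3}\lesssim1$. By interpolation, $\|e_I\|_q\lesssim m^{1+\delta/4}$ for some $q>1$ depending only on $\delta$. Summing over the generations of dyadic subintervals of $I$, we get
\[
  \|\Omega_I\|_q\lesssim\sum_{l\geq0}\theta^l2^l(2^{-l}m)^{1+\delta/4}\lesssim m^{1+\delta/4}\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: coarse}]
We first show that
\begin{equation}\label{eq: logT}
  \log\|T_I\|\lesssim\Omega_I^{1/3}+\Omega_I\,.
\end{equation}
If $\Omega_I\leq\Omega_*$, this follows from Lemma~\ref{lem: sewing}. Otherwise we bisect $I$ repeatedly, until each piece $I'$ is a single point or satisfies $\Omega_{I'}\leq\Omega_*$. Each piece has $\|T_{I'}\|\lesssim1$. The sum of $\Omega_{I'}$ over the $l$-th generation of subintervals is at most $\theta^{-l}\Omega_I$, so there are $O(\Omega_I)$ bisections. This proves~\eqref{eq: logT}.

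An initial segment of $I$ is a disjoint union of dyadic intervals, at most one from each generation. Summing~\eqref{eq: logT} over them gives $\log\|T_{[n_0,n)}\|\lesssim1+\Omega_I$ for $n_0\leq n\leq n_1$. We obtain~\eqref{eq: Lq} by dividing $\Lambda_j$ into $O(N^{1-2\alpha})$ dyadic intervals with $1/2<m_I\leq1$ and applying Lemma~\ref{lem: moments}.

It remains to prove~\eqref{eq: coarse}. If $\Omega_I>\Omega_*$, then every term in it is $O(\Omega_I)$, by~\eqref{eq: logT} and $|M_I|\leq z+ds$. Suppose that $\Omega_I\leq\Omega_*$, and drop the index $I$. By Lemma~\ref{lem: sewing},
\[
  b=S+(M-\tau S)+O(\Omega)\,,\qquad 1/a=e^{\tau}+O(z+\Omega)\,,\qquad |b|\leq\theta-1<1/2\,,
\]
where $|M-\tau S|\leq z$. Using~\eqref{eq: exp} and $sz+z^2\lesssim\Omega$, we find
\[
  b/a=S+M+O(\Omega)\,,\qquad (b/a)^2=e^{2\tau}S^2+O(\Omega)=S^2+O(\Omega)\,,
\]
as well as $|b|^2=|S|^2+O(\Omega)$ and $|b|^3\lesssim\Omega$. It suffices to insert these into the Taylor expansion of~\eqref{eq: XI},
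\[
  X=\tfrac12|b|^2+\Re\bigl[wb/a-\tfrac12(wb/a)^2\bigr]+O(|b|^3)\,.\qedhere
\]
\end{proof}

\section{Asymptotics of \texorpdfstring{$R$}{R}}

\subsection{Localization in frequency}
We study the normalized fluctuations
\[
  Y_j=\chi(k)N^{2\alpha-1}\Bigl(X_j-\frac{\Sigma_j}{8\sin^2k}\Bigr)
\]
as functions on $\X\times\T$. The next two propositions bound their low and their high frequencies.

\begin{proposition}\label{prop: low}
Assume \ref{a1}--\ref{a3}. For large $j$ there are numbers $a_j\sim j^{-10/\delta^2}N^{2\alpha}$ such that $\|\Pi_{a_j}Y_j\|_1\lesssim1/j$.
\end{proposition}

\begin{proof}
Choose powers of two $\ell$ and $H$ such that
\[
  m:=\ell N^{-2\alpha}\sim j^{-4/\delta}\,,\qquad m':=HN^{-2\alpha}\sim j^{-10/\delta^2}\,,
\]
and let $a_j=H/2$. For large $j$ we have $N^\alpha\leq H\leq\ell\leq N^{2\alpha}$. Divide $\Lambda_j$ into $N/\ell$ dyadic intervals $I=[n_0,n_0+\ell)$. By~\eqref{eq: coarse} and~\eqref{eq: Q},
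\[
  X_I-\frac{\Gamma_I(0)}{8\sin^2k}=\Re G+O(\Omega_I)\,,\qquad G=\sum_{h\geq1}\frac{\Gamma_I(h)e^{2ikh}}{4\sin^2k}+(S_I+M_I)w-\frac12S_I^2w^2\,.
\]
Since $w=e^{-2ikn_0}\zeta_{n_0}$, the function $G$ is a sum of $O(N)$ terms
\[
  c\,(\sin k)^{-l}\zeta_{n_0}^{l'}e^{2ikr}\,,\qquad l,l'\in\{0,1,2\}\,,\quad r\geq0\,,
\]
with coefficients $c=O(N)$ that do not depend on $k$. Let $I'=[n_0,n_0+H)$ and
\[
  G'=\sum_{1\leq h<H}\frac{\Gamma_I(h)e^{2ikh}}{4\sin^2k}+(S_{I'}+M_{I'})w-\frac12S_{I'}^2w^2\,.
\]
Then $G-G'$ contains only terms with $r\geq H$. By~\eqref{eq: no negative}, the Fourier coefficients of $\chi(G-G')$ at frequencies $|t|\leq H$ are $O(N^2H^{-p})$ for every $p$. Hence $|\Pi_{a_j}(\chi(G-G'))|\lesssim N^{-1}$.

The function $G'$ is itself small. Indeed, $|w|=1$, so \ref{a3} and the bounds in the proof of Lemma~\ref{lem: moments} give
\[
  \|G'\|_1\lesssim(m')^{\delta/2}+(m')^{1/2}+m'\lesssim(m')^{\delta/2}\,.
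\]
We sum over the intervals $I$ and use $N^{2\alpha-1}\cdot N/\ell=1/m$ to conclude that
\[
  \|\Pi_{a_j}Y_j\|_1\lesssim m^{-1}\bigl(m^{1+\delta/4}+(m')^{\delta/2}+N^{-1}\bigr)\lesssim1/j\,.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop: high}
Assume \ref{a1} and $\|X_j\|_1\lesssim N^{1-2\alpha}$. Then $\|Y_j-\Pi_bY_j\|_1\lesssim N^{2\alpha}b^{-1}\log b$ for $b\geq2$.
\end{proposition}

\begin{proof}
The function $R(n)^2$ is a non-zero trigonometric polynomial in $k$ of degree at most $2n$. Up to a constant, $2X_j$ is therefore a signed sum of $O(N)$ functions $g(k)=\log|e^{ik}-z|$ with $z\in\C\setminus\{0\}$. We have $|e^{ik}-z|\geq\frac12|e^{ik}-z/|z||$ and
\[
  |g(k+s)-g(k)|\leq\log\Bigl(1+\frac{|s|}{|e^{ik}-z|}\Bigr)+\log\Bigl(1+\frac{|s|}{|e^{i(k+s)}-z|}\Bigr)\,.
\]
The integral of the right side over $\T$ is thus $O(|s|\log(2+1/|s|))$, uniformly in $z$. Since $\chi$ and $\chi/\sin^2$ are smooth and $\|X_j\|_1+\Sigma_j\lesssim N^{1-2\alpha}$, we get
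\[
  \|Y_j(\cdot+s)-Y_j\|_1\lesssim N^{2\alpha}|s|\log(2+1/|s|)
\]
for small $|s|$. For all other $s$ this bound follows from $\|Y_j\|_1\lesssim1$. Integrating it against $b|\Phi(bs)|$ proves the claim.
\end{proof}

\subsection{Proof of Theorems~\ref{thm: LLN} and~\ref{thm: criterion}}

\begin{proof}[Proof of Theorem~\ref{thm: LLN}]
By~\eqref{eq: Lq} we have $\|Y_j\|_q\lesssim1$. Take $a_j$ from Proposition~\ref{prop: low} and $b_j=j^2N^{2\alpha}$ in Proposition~\ref{prop: high}. Then the hypotheses of Lemma~\ref{lem: SLLN} in the appendix are met, and $J^{-1}\sum_{j\leq J}Y_j\to0$ almost everywhere. Countably many choices of $K$ and $\chi$ cover $(0,\pi)$, and Fubini's theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: criterion}]
All asymptotic statements in this proof hold almost surely for almost every $k$. By~\eqref{eq: Lq} the series $\sum_j(j^{-1}N^{2\alpha-1}\cM_j)^q$ converges, so
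\begin{equation}\label{eq: Mj}
  \cM_j=o(jN^{1-2\alpha})\,.
\end{equation}

Let $\alpha=1/2$. By~\ref{a4}, $\Sigma_j\to\sigma^2\log2$. Theorem~\ref{thm: LLN} and~\eqref{eq: Mj} give $R(n)=n^{\gamma+o(1)}$ with $\gamma=\sigma^2/(8\sin^2k)$. Lemma~\ref{lem: subordinate}(a) provides a subordinate solution satisfying~\eqref{eq: decay}. It belongs to $\ell^2$ if $4-E^2<\sigma^2$, and it does not if $4-E^2>\sigma^2$.

Let $\alpha<1/2$. By Theorem~\ref{thm: LLN} and~\ref{a4}, the averages of $N^{2\alpha-1}X_j$ over $j\leq J$ tend to some $c>0$. For each $\eps\in(0,1)$ the same is then true of the averages over $(1-\eps)J<j\leq J$. For large $J$ this range therefore contains a $j$ with $X_j\geq\frac c2N^{1-2\alpha}$. Two applications of Lemma~\ref{lem: no drop} show that
\begin{equation}\label{eq: keep}
  R(n)\gtrsim n^{-2}e^{X_j}R(2^j)\gtrsim n^{-4}e^{X_j}\qquad\text{whenever }n\geq2^{j+1}\,.
\end{equation}
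Together with~\eqref{eq: Mj} this gives $\log R(n)=n^{1-2\alpha+o(1)}$. By Lemma~\ref{lem: subordinate}(b) there is a subordinate solution satisfying~\eqref{eq: decay}, and it belongs to $\ell^2$.

In both cases Lemma~\ref{lem: spectral} gives the spectral type. The eigenvalues are dense in the pure point region because the essential spectrum is $[-2,2]$.
\end{proof}

\section{Bounds for exponential sums}

From now on $V$ is given by~\eqref{eq: V}. In this section we verify the assumptions of Theorem~\ref{thm: criterion} when $\beta>2-2\alpha$.

\begin{proposition}\label{prop: verify}
Assumptions \ref{a1}--\ref{a4} hold with $\sigma^2=\lambda^2/2$ in the following situations.
\begin{enumerate}[label=\textup{(\alph*)}]
  \item One of $\omega,\beta$ is fixed, and the other is uniformly distributed on a compact interval $\X$ on which $\omega>0$ and $\beta>2-2\alpha$.
  \item $\beta=2$ and $\omega$ is fixed and badly approximable, that is, $\dist(h\omega,\Z)\gtrsim1/h$ for $h\in\N$.
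\end{enumerate}
\end{proposition}

We have $\Gamma_I(h)=\frac{\lambda^2}2\Re(\Gamma_I^+(h)+\Gamma_I^-(h))$, where
\[
  \Gamma_I^\pm(h)=\sum_{n:\ n,\,n+h\in I}\frac{e^{i\pi\omega f_h^\pm(n)}}{n^\alpha(n+h)^\alpha}\,,\qquad f_h^\pm(x)=(x+h)^\beta\pm x^\beta\,.
\]
Part (a) rests on a mean value estimate.

\begin{lemma}\label{lem: mean value}
In situation \textup{(a)} denote the varying parameter by $t$, and fix $c_0>0$. Let $h\geq0$ and let $f$ be $x^\beta$, $f_h^+$ or $f_h^-$. Put $\X'=\X$ in the first two cases and $\X'=\{t\in\X: hN^{\beta-2}\geq c_0\}$ in the third. Then, for large $N$ and all $c_n\in\C$,
\[
  \int_{\X'}\Bigl|\sum_{N\leq n<2N-h}c_ne^{i\pi\omega f(n)}\Bigr|^2dt\lesssim\sum_n|c_n|^2\,.
\]
\end{lemma}

\begin{proof}
Let $\kappa=1$ if $t=\omega$ and $\kappa=\log N$ if $t=\beta$. Take a smooth function $\varphi\geq0$ that equals $1$ on $\X$ and has compact support in the region $\omega>0$, $\beta>1$. In the third case multiply it by $\varphi_1(hN^{\beta-2}/c_0)$, where $\varphi_1\geq0$ is smooth, vanishes on $[0,\frac12]$ and equals $1$ on $[1,\infty)$. In all cases $\varphi=1$ on $\X'$ and $|\varphi^{(r)}|\lesssim\kappa^r$ for $r\leq2$.

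For $n'<n$ let $g(t)=\pi\omega(f(n)-f(n'))$. This function has the form $\pi\omega\beta\int x^{\beta-1}d\nu(x)$ or $\pi\omega\beta(\beta-1)\int x^{\beta-2}d\nu(x)$, where $\nu$ is a positive measure on $[N,2N]$ that does not depend on $t$. On the support of $\varphi$ we therefore have
\[
  g\gtrsim n-n'\,,\qquad g'\sim\kappa g\,,\qquad |g^{(r)}|\lesssim\kappa^rg\quad(r=2,3)\,.
\]
Two integrations by parts give $|\int\varphi e^{ig}\,dt|\lesssim(n-n')^{-2}$. The lemma follows by inserting $\varphi$ and expanding the square.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop: verify}]
Assumption~\ref{a1} is clear, and for the others we may take $N$ large.

(a) Lemma~\ref{lem: mean value} with $f=x^\beta$ gives~\ref{a2}. It also gives $\E|\Gamma_I^+(h)|^2\lesssim|I|N^{-4\alpha}$ for every interval $I\subseteq\Lambda_j$. Taking $I=\Lambda_j$ and $h=0$, we see that $\sum_j|N^{2\alpha-1}\Gamma^+_{\Lambda_j}(0)|^2$ is almost surely finite, which proves~\ref{a4}.

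For $h\geq1$, the set $\X'$ likewise contributes $O(|I|N^{-4\alpha})$ to $\E|\Gamma_I^-(h)|^2$. Outside $\X'$ the derivative of $\pi\omega f_h^-$ is monotone and comparable to $hN^{\beta-2}$, and it is at most $\pi$ if $c_0$ is small. There~\eqref{eq: KL} gives
\begin{equation}\label{eq: Gamma minus}
  |\Gamma_I^-(h)|\lesssim N^{-2\alpha}\min\{|I|,N^{2-\beta}/h\}\,.
\end{equation}
Choose $\delta\in(0,1/2]$ with $2-\beta\leq2\alpha-\delta$ on $\X$. Since $\sum_{h\geq1}\min\{x,y/h\}^2\leq2xy$, we obtain
\[
  \E\sum_{h=1}^H\Gamma_I(h)^2\lesssim m_I\bigl(HN^{-2\alpha}+N^{-\delta}\bigr)\,.
\]
This implies~\ref{a3}, because $N^{-1}\leq HN^{-2\alpha}\leq1$.

(b) Hardy and Littlewood~\cite{HL} proved that, for badly approximable $\omega$,
\[
  \Bigl|\sum_{n\in I}e^{i\pi\omega n^2+ixn}\Bigr|\lesssim|I|^{1/2}
\]
uniformly in the interval $I$ and in $x\in\R$. This gives~\ref{a2}. Applied to $2\omega$ it gives $|\Gamma_I^+(h)|\lesssim N^{-2\alpha}|I|^{1/2}$, and hence~\ref{a4}. The phase of $\Gamma_I^-(h)$ is linear, so $|\Gamma_I^-(h)|\lesssim N^{-2\alpha}/\dist(h\omega,\Z)$. The points $h\omega$ with $|h|\leq H$ are $c/H$-separated modulo one, and thus $\sum_{h=1}^H\dist(h\omega,\Z)^{-2}\lesssim H^2$. Altogether $\sum_{h=1}^H\Gamma_I(h)^2\lesssim N^{-4\alpha}H|I|$ for $H\leq|I|$, which gives~\ref{a3}.
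\end{proof}

\section{The borderline case}\label{sec: border}

The line $\beta=2-2\alpha$ is covered neither by Proposition~\ref{prop: verify} nor by Kr\"uger's theorem. On it each resonance changes $\log R$ by an amount of order one, which is too large for Theorem~\ref{thm: coarse} and too small to act as a barrier. We prove substitutes for~\eqref{eq: Lq} and Proposition~\ref{prop: low}, and obtain the following.

\begin{theorem}\label{thm: border}
Let $0<\alpha<1/2$, $\beta=2-2\alpha$, $\lambda\neq0$ and $\omega>0$. Then $\sigma_{ac}(L^\mu)=\emptyset$ for all $\mu$, and $L^\mu$ has pure point spectrum for almost every $\mu$.
\end{theorem}

Here $\X$ is a single point. We write $\eps=N^{-\alpha}$ and $\phi(x)=\pi\omega x^\beta$, so that $\phi''\sim\eps^2$ on $[N,2N]$. We always take $N$ large.

\subsection{Passing through a resonance}

\begin{lemma}\label{lem: upper}
Uniformly for $k\in K$ one has $\log\|T_{\Lambda_j}\|\lesssim N\eps^2$.
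\end{lemma}

\begin{proof}
Let $\Delta(x)=\dist(\phi'(x),\{\pm2k\}+2\pi\Z)$ and $2c_1=\min_{k\in K}\dist(2k,2\pi\Z)$. We can divide $[N,2N)$ into $O(N\eps^2)$ intervals $I$ of length $O(\eps^{-2})$, such that on each of them $\Delta$ is monotone with $|\Delta'|\sim\eps^2$ and one of
\[
  \Delta\leq\eps\,,\qquad \eps\leq\Delta\leq c_1\,,\qquad \Delta\geq c_1
\]
holds throughout. It suffices to show that $\|T_I\|\lesssim1$. In the first case this is clear, since $|I|\lesssim\eps^{-1}$.

In the other two cases we sum the $B_n$ starting from the end of $I$ at which $\Delta$ is larger. That is, we put $G_n=\sum_{n'\in I,\,n'<n}B_{n'}$ if $\Delta$ decreases, and $G_n=-\sum_{n'\in I,\,n'\geq n}B_{n'}$ if $\Delta$ increases. Then $G_n$ is Hermitian and $G_{n+1}-G_n=B_n$. By~\eqref{eq: KL}, $\|G_n\|\lesssim\eps/\Delta(n)\lesssim1$ for $n\in I$.

If $\Delta\geq c_1$, then $e^{-G_{n+1}}A_ne^{G_n}=1+D_n+O(\eps^2)$. As $D_n$ is anti-Hermitian, this matrix has norm $1+O(\eps^2)$, and the product over $I$ is bounded.

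If $\eps\leq\Delta\leq c_1$, then $\dist(\phi',2\pi\Z)\geq c_1$. By~\eqref{eq: KL} the matrices $F_n=\sum_{n'\in I,\,n'<n}D_{n'}$ are $O(\eps)$, and hence $e^{-F_{n+1}}A_ne^{F_n}=1+B_n+O(\eps^2)$. By Duhamel's formula,
\begin{align*}
  e^{-G_{n+1}}(1+B_n)e^{G_n}&=1+e^{-G_n}B_ne^{G_n}-\int_0^1e^{-sG_n}B_ne^{sG_n}\,ds+O(\eps^2)\\
  &=1+\tfrac12[B_n,G_n]+O(\eps^2+\eps\|G_n\|^2)\,.
\end{align*}
The commutator is anti-Hermitian and $O(\eps)$. Consequently
\[
  \log\|T_I\|\lesssim1+\sum_{n\in I}\Bigl(\eps^2+\frac{\eps^3}{\Delta(n)^2}\Bigr)\lesssim1+\sum_{r\geq0}\frac{\eps^3}{(\eps+r\eps^2)^2}\lesssim1\,.\qedhere
\]
\end{proof}

\subsection{Expansion at complex energy}

\begin{lemma}\label{lem: complex}
Let $\eta=\frac1{10}\min\{\alpha,1-2\alpha\}$ and $y=N^{-\eta}$. Then $|\Pi_{1/y}Y_j|\lesssim y^7$. Moreover, \ref{a4} holds with $\sigma^2=\lambda^2/2$.
\end{lemma}

\begin{proof}
For $0\leq h\leq y^{-2}$ the bound~\eqref{eq: vdC} gives $|\Gamma^+_{\Lambda_j}(h)|\lesssim N\eps^3+\eps$. The case $h=0$ proves~\ref{a4}. For $1\leq h\leq y^{-2}$ the quantity $hN^{\beta-2}$ is small, so~\eqref{eq: Gamma minus} applies, and
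\begin{equation}\label{eq: short lags}
  |\Gamma_{\Lambda_j}(h)|\lesssim1+N\eps^3\lesssim N\eps^2y^{10}\,.
\end{equation}
By Lemma~\ref{lem: analytic} the function
\[
  F(k)=\sum_{n\in\Lambda_j}\Bigl(\log\bigl(1+\tau_n(\zeta_n-1)\bigr)+\tau_n+\tfrac12\tau_n^2\Bigr)=\sum_{n\in\Lambda_j}\bigl(\tau_n\zeta_n+O(\eps^2|\zeta_n|+\eps^3)\bigr)
\]
is analytic and $O(N)$ on $K+i[0,1]$. By~\eqref{eq: one step}, $\Re F=X_j-\Sigma_j/(8\sin^2k)$ on $K$.

Let $\Im k=y$. The recursion in~\eqref{eq: one step} remains valid by analytic continuation, and it gives
\[
  \zeta_{n+1}=e^{2ik}\bigl(\zeta_n-\tau_n+O(\eps|\zeta_n|+\eps^2)\bigr)\,.
\]
Iterating from $n=N$, we first find $|\zeta_n|\lesssim e^{-2y(n-N)}+\eps/y$. Inserting this bound and using $\eps\leq y$, we then find
\[
  \zeta_n=-\sum_{h=1}^{n-N}e^{2ikh}\tau_{n-h}+O\bigl(e^{-y(n-N)}+\eps^2y^{-2}\bigr)\,.
\]
Therefore
\[
  F(k)=\sum_{h\geq1}\frac{\Gamma_{\Lambda_j}(h)e^{2ikh}}{4\sin^2k}+O\bigl(\eps y^{-1}+N\eps^3y^{-2}\bigr)=O(N\eps^2y^8)\,.
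\]
Here we used~\eqref{eq: short lags} for $h\leq y^{-2}$ and $|e^{2ikh}|\leq e^{-2/y}$ for larger $h$. By~\eqref{eq: Stokes} with $p$ large, the Fourier coefficients of $\chi F$ at frequencies $|t|\leq2/y$ are $O(N\eps^2y^8)$. Summing over these frequencies proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: border}]
By Lemma~\ref{lem: upper} the functions $Y_j$ are uniformly bounded and Proposition~\ref{prop: high} applies. Fix an integer $p>2/\eta$ and let $j_l=p^l$. In view of Lemma~\ref{lem: complex}, the sequence $(Y_{j_l})_l$ satisfies the hypotheses of Lemma~\ref{lem: SLLN} with $a_l=2^{\eta j_l}$ and $b_l=2^{j_l}$. Thus, for almost every $k$, the averages of $2^{-(1-2\alpha)j_l}X_{j_l}$ over $l\leq r$ tend to a positive limit. For all large $r$ there is then an $l\in(r/2,r]$ with $X_{j_l}\gtrsim2^{(1-2\alpha)j_l}$.

Given $n$, take $r$ maximal with $2^{j_r+1}\leq n$. Then $j_l\geq\sqrt{j_r}\gtrsim\sqrt{\log n}$, and~\eqref{eq: keep} shows that $\log R(n)/\log n\to\infty$. Lemmas~\ref{lem: no drop}, \ref{lem: subordinate}(b) and~\ref{lem: spectral} complete the proof.
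\end{proof}

\subsection{Proof of Theorem~\ref{thm: main}}
In the remaining triangle we use Kr\"uger's theorem~\cite{Kr}, in the form given in~\cite[Proposition~1.2(3) and Appendix~A]{FL2}.

\begin{proposition}[Kr\"uger]\label{prop: Kruger}
Let $\lambda\neq0$, $\alpha,\omega>0$ and $1<\beta<2-2\alpha$. Then $\sigma_{ac}(L^\mu)=\emptyset$ for all $\mu$, and $L^\mu$ has pure point spectrum for almost every $\mu$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
If $1<\beta\leq2-2\alpha$, then $\alpha<1/2$, and the conclusions hold for every $\omega>0$ by Proposition~\ref{prop: Kruger} and Theorem~\ref{thm: border}. In the region $\beta>2-2\alpha$ we cover the range of the varying parameter by countably many compact intervals. On each of them we combine Proposition~\ref{prop: verify}(a) with Theorem~\ref{thm: criterion}. This proves cases (a) and (b). Case (c) follows from Proposition~\ref{prop: verify}(b) and Theorem~\ref{thm: criterion}, with $\X$ a single point.
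\end{proof}

\appendix

\section{A strong law for functions with almost disjoint spectra}

The following variant of the strong law for orthogonal variables is proved by the usual truncation and subsequence argument.

\begin{lemma}\label{lem: SLLN}
Let $(Y_j)$ be bounded in $L^q(\X\times\T)$ for some $q>1$. Assume that for all large $j$ there are $0<a_j\leq b_j$ such that $a_{j'}\geq2b_j$ whenever $j'\geq j+\sqrt j$, and
\[
  \|\Pi_{a_j}Y_j\|_1+\|Y_j-\Pi_{b_j}Y_j\|_1\lesssim1/j\,.
\]
Then $J^{-1}\sum_{j\leq J}Y_j\to0$ almost everywhere.
\end{lemma}

\begin{proof}
We may discard finitely many terms. Let $\tilde Y_j$ equal $Y_j$ where $|Y_j|\leq j^{1/8}$ and zero elsewhere, and put $W_j=(\Pi_{b_j}-\Pi_{a_j})\tilde Y_j$. Since $\|Y_j-\tilde Y_j\|_1\lesssim j^{-(q-1)/8}$, we have $\sum_jj^{-1}\|Y_j-W_j\|_1<\infty$. By Kronecker's lemma it suffices to prove the claim for $W_j$.

We have $|W_j|\lesssim j^{1/8}$, and $W_j$ contains only frequencies $a_j<|t|<2b_j$. Hence $W_j$ and $W_{j'}$ are orthogonal if $j,j'\leq J$ and $|j-j'|\geq\sqrt J$. It follows that
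\[
  \Bigl\|\frac1J\sum_{j\leq J}W_j\Bigr\|_2^2\lesssim J^{-2}J^{3/2}J^{1/4}=J^{-1/4}\,.
\]
This is summable along $J=r^5$, so the averages tend to zero almost everywhere along that sequence. Finally, the sum of $|W_j|$ over $r^5<j\leq(r+1)^5$ is $O(r^{4+5/8})=o(r^5)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ca} R. Carmona, \emph{One-dimensional Schr\"odinger operators with random or deterministic potentials: new spectral types}, J. Funct. Anal. \textbf{51} (1983).

\bibitem{CK} M. Christ and A. Kiselev, \emph{Maximal functions associated to filtrations}, J. Funct. Anal. \textbf{179} (2001).

\bibitem{DK} P. Deift and R. Killip, \emph{On the absolutely continuous spectrum of one-dimensional Schr\"odinger operators with square summable potentials}, Comm. Math. Phys. \textbf{203} (1999).

\bibitem{DMS} R. del Rio, N. Makarov, and B. Simon, \emph{Operators with singular continuous spectrum. II. Rank one operators}, Comm. Math. Phys. \textbf{165} (1994).

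\bibitem{DSS} F. Delyon, B. Simon, and B. Souillard, \emph{From power pure point to continuous spectrum in disordered systems}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. \textbf{42} (1985).

\bibitem{FL1} R. L. Frank and S. Larson, \emph{On the spectrum of the Kronig--Penney model in a constant electric field}, Probab. Math. Phys. \textbf{3} (2022).

\bibitem{FL2} R. L. Frank and S. Larson, \emph{Discrete Schr\"odinger operators with decaying and oscillating potentials}, St. Petersburg Math. J. \textbf{35} (2024), 233--244; arXiv:2108.05083.

\bibitem{GP} D. J. Gilbert and D. B. Pearson, \emph{On subordinacy and analysis of the spectrum of one-dimensional Schr\"odinger operators}, J. Math. Anal. Appl. \textbf{128} (1987).

\bibitem{Go} A. Ya. Gordon, \emph{Pure point spectrum under 1-parameter perturbations and instability of Anderson localization}, Comm. Math. Phys. \textbf{164} (1994).

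\bibitem{GK} S. W. Graham and G. Kolesnik, \emph{Van der Corput's method of exponential sums}, Cambridge University Press, 1991.

\bibitem{Gu} M. Gubinelli, \emph{Controlling rough paths}, J. Funct. Anal. \textbf{216} (2004).

\bibitem{HL} G. H. Hardy and J. E. Littlewood, \emph{Some problems of Diophantine approximation. II}, Acta Math. \textbf{37} (1914).

\bibitem{KP} S. Khan and D. B. Pearson, \emph{Subordinacy and spectral theory for infinite matrices}, Helv. Phys. Acta \textbf{65} (1992).

\bibitem{KS} R. Killip and B. Simon, \emph{Sum rules for Jacobi matrices and their applications to spectral theory}, Ann. of Math. \textbf{158} (2003).

\bibitem{KLS} A. Kiselev, Y. Last, and B. Simon, \emph{Modified Pr\"ufer and EFGP transforms and the spectral analysis of one-dimensional Schr\"odinger operators}, Comm. Math. Phys. \textbf{194} (1998).

\bibitem{KRS} A. Kiselev, C. Remling, and B. Simon, \emph{Effective perturbation methods for one-dimensional Schr\"odinger operators}, J. Differential Equations \textbf{151} (1999).

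\bibitem{Kr} H. Kr\"uger, \emph{Schr\"odinger operators with potential $V(n)=n^{-\gamma}\cos(2\pi n^\rho)$}, in: Entropy and the quantum II, Contemp. Math. \textbf{552}, Amer. Math. Soc., 2011.

\bibitem{LS} Y. Last and B. Simon, \emph{Eigenfunctions, transfer matrices, and absolutely continuous spectrum of one-dimensional Schr\"odinger operators}, Invent. Math. \textbf{135} (1999).

\bibitem{Lu} M. Lukic, \emph{Orthogonal polynomials with recursion coefficients of generalized bounded variation}, Comm. Math. Phys. \textbf{306} (2011).

\bibitem{Ly} T. J. Lyons, \emph{Differential equations driven by rough signals}, Rev. Mat. Iberoamericana \textbf{14} (1998).

\bibitem{OS} D. Oliveira e Silva, \emph{A variational nonlinear Hausdorff--Young inequality in the discrete setting}, arXiv:1704.00688.

\bibitem{PF} L. Pastur and A. Figotin, \emph{Spectra of random and almost-periodic operators}, Springer, 1992.

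\bibitem{Pe} D. B. Pearson, \emph{Singular continuous measures in scattering theory}, Comm. Math. Phys. \textbf{60} (1978).

\bibitem{Re} C. Remling, \emph{Some Schr\"odinger operators with power-decaying potentials and pure point spectrum}, Comm. Math. Phys. \textbf{186} (1997).

\bibitem{Si82} B. Simon, \emph{Some Jacobi matrices with decaying potential and dense point spectrum}, Comm. Math. Phys. \textbf{87} (1982).

\bibitem{SiTI} B. Simon, \emph{Trace ideals and their applications}, 2nd ed., Amer. Math. Soc., 2005.

\bibitem{St} G. Stolz, \emph{Spectral theory for slowly oscillating potentials. I. Jacobi matrices}, Manuscripta Math. \textbf{84} (1994).

\end{thebibliography}

\end{document}
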